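\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\pd}{\partial}
\begin{document}

\begin{center}
{\LARGE\sc A solvable transition from holographic cosmology to radiation
dominated expansion, using D4-branes wrapped in K3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.6cm}

\centerline{\sc Abstract}
\begin{center}
\begin{minipage}{380pt}
The passage from the non-geometric phase of holographic cosmology to radiation
dominated (RD) expansion has so far been described only qualitatively. We give
a string construction in which it can be calculated. $N$ D4-branes on a genus
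$h$ curve in K3 carry a super-renormalizable $U(N)$ theory with $4h+3$ adjoint
scalars. Their asymptotically flat solution continues to an exact cosmology
whose equation of state rises from $w=-1/3$ to $w=1/3$. We carry the
fluctuations through the transition and find the tensor to scalar ratio
$256/(3h+7)$, which is small without tuning a nonminimal coupling. At large $h$
we obtain the scalar spectrum to all orders in the 't Hooft coupling. The
energy density of the RD era is fixed by the gauge theory and $\alpha'$, giving
a reheat temperature of at most about $10^7$ GeV for parameters suggested by
the CMBR. The model is not yet realistic: its RD era is carried by a modulus,
and its red spectrum runs more than is observed.
\end{minipage}
\end{center}

\section{Introduction}

In the holographic cosmology of McFadden and Skenderis \cite{MS,MS2}, the
primordial fluctuations are computed from a weakly coupled 3 dimensional gauge
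theory, dual to a phase with no geometric description. The two-loop spectrum
fits the CMBR \cite{Afshordi,Cheslog}, the puzzles of the hot Big Bang have
field theory resolutions \cite{NS}, and the infrared behaviour is being
explored in toy models \cite{Cravo}. The end of this phase is less well
understood. Usually one assumes instant reheating, in which the field theory
output is declared to be initial data for RD cosmology \cite{Easther,NS}.

The only string model of the transition that we know of is due to Nastase
\cite{Nastase}. He proposed that the non-geometric phase ends when a system of
D-branes leaves its decoupling limit, that wrapped branes supply the roughly
$10^4$ adjoint fields needed by the data, and that S-branes then create the
radiation. The wrapped brane system and its gravity solution were left open,
and the fluctuations were not followed through the transition. The estimates
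were made for $N$ D2-branes alone, a toy model that ends with $w=-1/9$ instead
of $w=1/3$.

In this paper we keep the first two of these ideas and turn them into a
calculation. We obtain:
\begin{itemize}
\item a supersymmetric brane system with arbitrarily many adjoint fields, whose
exact cosmology (\ref{solution}) becomes RD without any S-brane;
\item the spectra in the RD era, (\ref{oneloop}), with the couplings to gravity
derived from the brane action instead of fitted;
\item the scalar spectrum at all values of the gauge coupling for a large
number of fields, (\ref{allorders}), which includes the low multipoles;
\item closed formulas for the reheat temperature and the entropy, (\ref{TRH})
and (\ref{entropy}).
\end{itemize}

We make two assumptions. The first, shared with the work above, is the domain
wall/cosmology correspondence, in the form stated in section 2. The second is
that we keep only the metric, the dilaton and the breathing mode of a 2-sphere,
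which form a consistent truncation of the supergravity. By ``RD'' we mean
$p=\rho/3$ and $a\propto t^{1/2}$. We do not construct the conversion of this
energy into Standard Model particles. Nor do we reproduce the estimates of the
cosmological constant and of supersymmetry breaking in \cite{Nastase}.

Several ingredients are known. The brane solution is of a standard type
\cite{DuffLu,Tseytlin}, and its field theory follows from \cite{BSV}. Extremal
branes whose radial direction is continued to time are the E-branes of
\cite{Hull}, which become flat at late times \cite{Burgess}. We use the methods
of brane absorption \cite{Klebanov,GK,CLPT} and of large flavour expansions
\cite{JT,AP,KS}. To our knowledge they have not been combined into an exit from
the non-geometric phase, and the resulting spectra are new.

Section 2 reviews the framework and finds which brane systems can end in RD
expansion. Section 3 gives the solution and its fluctuations. Section 4
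computes the spectra from the gauge theory. Section 5 contains the reheat
temperature and the comparison with data, and section 6 our conclusions.

\section{Review of holographic cosmology and of the exit problem}

A Euclidean domain wall $ds^2=dz^2+a^2(z)d\vec x^2$ with scalar potential
$\bar V$ defines a flat cosmology with $t=z$ and potential $V=-\bar V$
\cite{ST}. For fluctuations the map is \cite{MS}
\be
\bar q=-iq,\qquad \bar\kappa^2=-\kappa^2,\qquad \bar N^2=-N^2 .
\label{map}
\ee
The cosmological mode function is the continuation of the domain wall solution
selected by the condition in the interior, normalized by the Wronskian. This is
the prescription that we assume. For us the interior condition is set by the
branes.

Writing $\langle T_{ij}T_{kl}\rangle=A\,\Pi_{ijkl}+B\,\pi_{ij}\pi_{kl}$, with
$\Pi_{ijkl}$ the transverse traceless projector and $\pi_{ij}$ the transverse
one, the spectra of \cite{MS} are
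\be
\Delta_S^2=\frac{q^3}{16\pi^2|\im B(-iq)|},\qquad
\Delta_T^2=\frac{2q^3}{\pi^2|\im A(-iq)|}.
\label{MSformula}
\ee
At one loop, each adjoint real scalar, gauge field and Majorana fermion
contributes $N^2\bar q^3/256$ to $A$. A gauge field contributes the same amount
to $B$, and a scalar with nonminimal coupling $\xi$ contributes $(1-8\xi)^2$
times it \cite{MS,Afshordi}. The fits obtain a small ratio
$r_T=\Delta_T^2/\Delta_S^2$ by tuning $\xi$ close to $1/8$.

\subsection{Which branes can end in RD expansion}

Far from the branes, let the 10 dimensional space be
$\mathbb R^3\times\mathbb R^{n+1}\times Y$, with $Y$ compact and Ricci flat.
Reduction on $S^n\times Y$ to the 4 dimensional Einstein frame multiplies the
metric by the internal volume, so $ds_4^2\propto r^n(dr^2+d\vec x^2)$. The
radius $r$ becomes the conformal time $\eta$, and
\be
a\propto\eta^{n/2}\propto t^{\frac{n}{n+2}},\qquad w=\frac{4-n}{3n}.
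\ee
The D2-brane has $n=6$ and $w=-1/9$. RD expansion occurs exactly for $n=2$: the
branes must have three noncompact transverse directions.

The curvature of the sphere is essential here. Fluxes and branes of positive
tension contribute positively to $\bar V$. If they are the only sources, on a
Ricci flat cross-section like the $CY_3$ of \cite{Nastase}, then $V\le0$ and
$p-\rho=-2V\ge0$. We therefore replace the $CY_3$ by $S^2\times K3$.

\section{Exact transition to RD cosmology}

\subsection{The brane construction}

For every $h\ge2$ there is a K3 surface with a smooth ample curve $\Sigma$ of
genus $h$ and self-intersection $2h-2$ \cite{Huybrechts}. We take the Ricci
flat metric whose K\"ahler form $J$ has class proportional to $[\Sigma]$. The
volume $\ell^4=\frac12\int J\wedge J$ and the area ${\cal A}=\int_\Sigma J$
then obey
\be
{\cal A}^2=4(h-1)\ell^4 .
\label{area}
\ee
We take $\ell^2\gg\sqrt h\,\alpha'$, so that the area per handle is large in
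string units.

We wrap $N$ D4-branes on $\mathbb R^3\times\Sigma$. At $q\ll1/\ell$ they carry
an ${\cal N}=4$ $U(N)$ gauge theory with $h$ adjoint hypermultiplets
\cite{BSV}. The three scalars $\Phi^a$ of the vector multiplet are positions in
the transverse $\mathbb R^3$. The $4h$ real scalars $Q$ are the $2h$
holomorphic deformations of $\Sigma$ and the $2h$ Wilson lines. There are thus
$N_s=4h+3$ adjoint scalars and $N_s+1$ adjoint Majorana fermions, which is the
counting asked for in \cite{Nastase}.

With kinetic term $\Tr F_{ij}^2/2g_{YM}^2$, $\Tr T^aT^b=\delta^{ab}/2$ and
$T_4=(2\pi)^{-4}\alpha'^{-5/2}/g_s$, the coupling, the tension and the 6
dimensional gravitational constant are
\be
g_{YM}^2=\frac{2}{(2\pi\alpha')^2T_4{\cal A}},\qquad \tau=NT_4{\cal A},\qquad
\kappa^2=\frac{(2\pi)^7g_s^2\alpha'^4}{2\ell^4}.
\label{constants}
\ee

In the bulk we take the string frame metric to be a product with the fixed K3,
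and $F_{(4)}\propto F_{(2)}\wedge J$ with $F_{(2)}$ along the transverse $S^2$.
This is consistent. The source of the Einstein equation along K3 is
$|F_{(4)}|^2_{mn}-\frac12g_{mn}|F_{(4)}|^2$, which vanishes because
$J_{mp}J_n{}^p=g_{mn}$ and $|J|^2=2$. The NS 3-form is not sourced because
$F_{(2)}\wedge F_{(2)}=0$. In the Einstein frame $G=e^{-\phi}G_{\rm string}$,
with $\phi$ measured from its asymptotic value, we are left with
\be
S_6=\frac1{2\kappa^2}\int d^6x\sqrt{|G|}\left[{\cal R}-(\pd\phi)^2
-\tfrac14e^{\phi}F_{(2)}^2\right].
\ee
Its extremal brane solution is
\be
\begin{gathered}
ds_6^2=Z^{-1/2}d\vec x^2+Z^{3/2}(dr^2+r^2d\Omega_2^2),\qquad Z=1+\frac Rr,\\
e^\phi=Z^{-1/2},\qquad F_{(2)}=\sqrt2R\,{\rm vol}(S^2).
\end{gathered}
\label{brane}
\ee
The Einstein frame tension is $\tau e^{\phi/2}$, so the linearized dilaton
equation is $\nabla^2\phi=\frac12\kappa^2\tau\delta^3$. This gives
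$R=\kappa^2\tau/4\pi$. Using (\ref{area}) and (\ref{constants}), we find
\be
m\equiv\frac{g_{YM}^2N(h-1)}{4}=\frac{R}{2\alpha'},\qquad
\kappa^2=\frac{64\pi^3\alpha'^3m^2}{N^2(h-1)}.
\label{dictionary}
\ee
We will see that $m$ is the scale below which the gauge theory is strongly
coupled. The sign changes in (\ref{map}) agree with (\ref{dictionary}) at fixed
$m$ and $\alpha'$, so they leave the background real.

\subsection{The cosmological solution}

Write $ds_6^2=e^{-\chi}ds_4^2+L^2e^{\chi}d\Omega_2^2$, with $L$ an arbitrary
length. Reducing on the sphere and reversing the sign of the potential, we get
\be
\begin{gathered}
{\cal L}_4=\frac{M^2}{2}\left[{\cal R}-(\pd\chi)^2-(\pd\phi)^2\right]-V,\qquad
M^2=\frac{4\pi L^2}{\kappa^2},\\
V=M^2(H_1^2-2H_2^2),\qquad H_1=\frac{e^{-\chi}}{L},\qquad
H_2=\frac{R}{2L^2}e^{(\phi-3\chi)/2}.
\end{gathered}
\ee
Let $\varphi^I=(\chi,\phi)$ and $H=H_1-H_2$. Then
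$V=M^2(3H^2-2H_{,I}H_{,I})$, so the equations of motion follow from the first
order system
\be
\frac{\dot a}{a}=H,\qquad \dot\varphi^I=-2H_{,I}
=(2H_1-3H_2,\;H_2).
\label{flow}
\ee
The solution corresponding to (\ref{brane}) is
\be
a^2=\frac{r(r+R)}{L^2},\qquad \eta=r+R\ln\frac rR,\qquad
e^\chi=\frac{Z^{3/2}r^2}{L^2},\qquad e^\phi=Z^{-1/2}.
\label{solution}
\ee
To check it, note that $d\eta=Zdr$ and that on this solution
\be
aH_1=\frac1{r+R},\qquad aH_2=\frac{R}{2(r+R)^2},\qquad
aH=\frac{2r+R}{2(r+R)^2}.
\label{aH}
\ee
Differentiating (\ref{solution}) gives $a'/a=aH$, $\chi'=(4r+R)/2(r+R)^2$ and
$\phi'=aH_2$, where a prime is $d/d\eta$. These are the equations (\ref{flow}).

From $-\dot H/H^2=(\dot\chi^2+\dot\phi^2)/2H^2$ we obtain
\be
w=-\frac13+\frac23u^2,\qquad u\equiv\frac{2r}{2r+R}.
\label{w}
\ee
Thus $w$ increases monotonically from $-1/3$ to $1/3$, and there is no
accelerated expansion. For $r\gg R$ we have $a=r/L$ and $H=L/r^2$, so
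\be
\rho a^4=3M^2H^2a^4=\frac{12\pi}{\kappa^2}.
\label{rhoa4}
\ee

The 6 dimensional description holds when the string frame radius of the sphere,
$\sqrt{r(r+R)}$, is much larger than $\ell$. There are two regimes. If
$R\gg\ell$, the geometry contains a coasting stage, $a\propto t$, before the RD
era. If $m\ell\ll1$, then $R\ll\ell$, the gauge theory has a perturbative
window $m\ll q\ll1/\ell$, and the RD era starts as soon as there is a geometry,
at $r\sim\ell$. The second regime is the one relevant to the CMBR.

\subsection{Fluctuations}

In the spatially flat gauge the scalar fluctuations obey \cite{SS}
\be
\delta\ddot\varphi+3H\delta\dot\varphi+\frac{q^2}{a^2}\delta\varphi
+{\cal M}\,\delta\varphi=0,\qquad
{\cal M}_{IJ}=\frac{V_{,IJ}}{M^2}-\frac1{a^3}\frac{d}{dt}
\frac{a^3\dot\varphi^I\dot\varphi^J}{H}.
\ee
For a first order flow this equation factorizes, as in \cite{BHM}. Define the
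matrices ${\sf U}_{IJ}=H_{,IJ}$ and ${\sf Y}_{IJ}=H_{,I}H_{,J}/H$. Then
(\ref{flow}) implies
\be
{\cal M}=6H({\sf U}-{\sf Y})-4{\sf U}^2+2\dot{\sf U}-4\dot{\sf Y},\qquad
\dot{\sf Y}=2{\sf Y}^2-2({\sf UY}+{\sf YU}).
\ee
Hence ${\cal M}=-\dot W-3HW-W^2$ with
$W=2({\sf Y}-{\sf U})=-2H(\ln H)_{,IJ}$, and
\be
(\pd_t+3H+W)(\pd_t-W)\delta\varphi+\frac{q^2}{a^2}\delta\varphi=0.
\ee
Since $H$ is a difference of two exponentials, $W$ has rank one and constant
eigenvectors:
\be
W=\frac{H_1H_2}{2H}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
\frac{H_1H_2}{H}=\frac{\dot u}{u},
\ee
where we used (\ref{aH}). The combinations
$\zeta_\pm=-(\delta\chi\mp\delta\phi)/2\sqrt2$ therefore decouple at all times.
The mode $\zeta_-$ obeys the same equation as the tensor mode $\gamma$,
\be
(a^2f')'+q^2a^2f=0,
\label{tensor}
\ee
and $\zeta_+/u$ obeys it with $a$ replaced by $au$.

In the RD era $u=1$ and $\dot\chi=2H$, so the curvature perturbation is
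$\zeta=-\delta\chi/2$, and
\be
\zeta_\pm=\frac{\zeta\pm y}{\sqrt2},\qquad y\equiv\frac{\delta\phi}{2}.
\label{zetapm}
\ee
All the modes are then s-waves in flat $\mathbb R^3$. The canonically
normalized 6 dimensional fields are $\psi=2\zeta_\pm/\kappa$ and
$\psi=\gamma/2\kappa$, where $\gamma_{ij}=\gamma e_{ij}$ and $e_{ij}e_{ij}=1$.

\subsection{Carrying the fluctuations through the transition}

Consider the regime $m\ell\ll1$ and momenta $q\ll1/\ell$, for which the branes
are pointlike. Let $\psi$ couple to them as $\int d^3x\,\psi\,{\cal O}$, and
let $\Pi=\langle{\cal OO}\rangle$. Integrating out the gauge theory gives
\be
(-\nabla_\perp^2+\bar q^2)\psi=\Pi\,\psi_0\,\delta^3,
\ee
where $\psi_0$ is the finite part of $\psi$ at the origin. Therefore
$\psi=\psi_0(1+\Pi/4\pi r+\dots)$ at small $r$. Since $\Pi\propto\kappa^2N^2$,
only the continuation of $q$ acts on it, and the cosmological mode function is
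\be
\psi_q=\psi_0\left[\frac{\sin q\eta}{q\eta}
+\frac{\Pi(-iq)}{4\pi}\frac{\cos q\eta}{\eta}\right].
\label{mode}
\ee
The conjugate momentum is $4\pi\eta^2\psi'$, so the Wronskian condition reads
$2|\psi_0|^2\im\Pi=1$.

The second term in (\ref{mode}) is the decaying mode. The largest part of $\Pi$
is a real contact term of order $R$, due to the tension, so at horizon entry
this term has relative size $qR\ll1$. The spectrum of the constant mode is
\be
\Delta^2(q)=\frac{q^3}{4\pi^2\im\Pi(-iq)}.
\label{master}
\ee
This formula does not depend on the normalization of $\psi$, nor on real
contact terms. For several modes, the same argument gives the inverse of the
matrix $\im\Pi$, as in multi-field holographic inflation \cite{GSU}. For
${\cal O}=T^i{}_i$ and for the tensor modes it reduces to (\ref{MSformula}).
Those formulas are thus recovered here as amplitudes in the RD era, for any
gauge theory on the defect.

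There is a more general form of this result. For $\bar q^2=-q^2$, the domain
wall equation describes a wave of frequency $q$ scattering off the branes. At
late times
\be
a\psi_q\propto\frac{\alpha}{\sqrt{2q}}\left(e^{-iq\eta}+{\cal S}e^{iq\eta}\right),
\qquad |\alpha|^2(1-|{\cal S}|^2)=1 .
\ee
In terms of the absorption probability $P=1-|{\cal S}|^2$, the number of quanta
produced per mode is
\be
n_q=|\alpha{\cal S}|^2=\frac1P-1 .
\label{nq}
\ee
For (\ref{mode}), $P=q\im\Pi/\pi$ to leading order, which is the usual relation
for absorption by D-branes \cite{Klebanov,GK}. As there, we only need the
coupling of the branes to the wave that is regular at the origin.

Equation (\ref{nq}) also covers the regime $R\gg\ell$. Equation (\ref{tensor})
becomes $\pd_r^2(rf)+q^2Z^2rf=0$, whose absorption problem was solved in
\cite{CLPT}. Let $\nu=qR>1/2$ and $\mu=\sqrt{\nu^2-1/4}$. The ingoing solution
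is the Whittaker function $rf=M_{i\nu,-i\mu}(-2iqr)$, and its large $r$
expansion gives
\be
|{\cal S}|^2=e^{-2\pi\mu}\frac{\cosh\pi(\nu-\mu)}{\cosh\pi(\nu+\mu)},\qquad
n_q=\frac{1+e^{-2\pi(\nu-\mu)}}{e^{4\pi\mu}-1}.
\ee
The short wavelength gravitons then have a thermal tail, with
$aT=1/4\pi R$.

\section{The transition seen from the 3 dimensional field theory}

We now compute $\im\Pi$ for $m\ell\ll1$. We drop terms suppressed by $q\ell$,
$R/\ell$ or $\sqrt h\,\alpha'/\ell^2$.

\subsection{The couplings to gravity}

Take a regular scalar wave in the gauge $\delta\chi=0$. At the branes the
Einstein frame metric is $e^{2\zeta}\delta_{ij}$, the string frame metric is
$e^{2(\zeta+y)}\delta_{ij}$, and $e^{-\phi}=e^{-2y}$. The K3 is unperturbed in
the string frame, so the $Q$'s remain exact zero modes. The DBI action then
gives, for canonically normalized fields,
\be
\tfrac14e^{-\zeta-3y}F_{ij}^2+\tfrac12e^{\zeta-y}(\pd Q)^2 .
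\label{FQ}
\ee

The transverse scalars need more care, because they feel the bulk curvature. We
allow $k$ transverse directions, for later use, and write the Einstein frame
tension as $\tau e^y$. By rotational symmetry the branes are totally geodesic
and $y$ has no normal gradient on them. The second variation of the volume
gives, to first order in the wave,
\be
\tfrac12e^{\zeta+y}(\pd\Phi)^2
+\tfrac12\Phi^a\Phi^b\left(\nabla_a\nabla_by-{\cal R}_{iaib}\right).
\ee
The bracket is proportional to $\delta_{ab}$, and the linearized bulk equations
fix its trace. The dilaton equation gives $\nabla_a\nabla_ay=-\pd^2y$. Ricci
flatness and the Gauss equation give
${\cal R}_{iaia}=-{\cal R}^{(3)}=4\pd^2\zeta$. The last term is therefore
$-\Phi^2\pd^2(4\zeta+y)/2k$.

For a free scalar, $(\pd\Phi)^2=\frac12\pd^2\Phi^2$ up to contact terms. The
linear couplings are then
\be
\tfrac14\left(s_FF_{ij}^2+s_\Phi\pd^2\Phi^2+s_Q\pd^2Q^2\right),\qquad
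s_\Phi=\zeta+y-\frac2k(4\zeta+y).
\label{couplings}
\ee
For our branes $k=3$, and
\be
s_F=-\zeta-3y,\qquad s_\Phi=\frac{y-5\zeta}{3},\qquad s_Q=\zeta-y .
\label{sources}
\ee
The fermions do not contribute at one loop, since a rescaling of their kinetic
term vanishes on shell.

\subsection{The spectra in the perturbative window}

For one real scalar $\langle\Phi^2\Phi^2\rangle=1/4\bar q$, so
$\frac14\pd^2\Phi^2$ has two-point function $\bar q^3/64$. The same holds for
$\frac14F_{ij}^2$, since a free photon is dual to a scalar. The quadratic form
defined by $\im\Pi$ is therefore
\be
\frac{N^2q^3}{64}\left[s_F^2+3s_\Phi^2+4h\,s_Q^2\right]
=N^2q^3\left[\frac16\zeta_+^2+\frac{h+1}{8}\zeta_-^2\right].
\label{form}
\ee
The tensor mode couples as $\frac12\gamma_{ij}T_{ij}$. There are
$1+(4h+3)+(4h+4)=8(h+1)$ adjoint fields, so for each polarization
$\im\Pi_\gamma=\frac14\im A=N^2(h+1)q^3/128$.

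Two checks are available. First, the cross term $\zeta_+\zeta_-$ cancels in
(\ref{form}), so the gauge theory has the same eigenmodes as the bulk equations
of section 3.3. Second, in canonical normalization both $\zeta_-$ and $\gamma$
have $\im\Pi=\kappa^2N^2(h+1)q^3/32$. This matches the fact that they obey the
same bulk equation. Neither property was used in deriving (\ref{sources}).

From (\ref{master}), the uncorrelated modes $\zeta_\pm$ have
$\Delta_+^2=3/2\pi^2N^2$ and $\Delta_-^2=2/\pi^2N^2(h+1)$. Since
$\zeta=(\zeta_++\zeta_-)/\sqrt2$, we obtain, for $m\ll q\ll1/\ell$,
\be
\boxed{\;\Delta_S^2=\frac{3h+7}{4\pi^2N^2(h+1)},\qquad
\Delta_T^2=\frac{64}{\pi^2N^2(h+1)},\qquad r_T=\frac{256}{3h+7}.\;}
\label{oneloop}
\ee

The reason for the small $r_T$ is simple. The many hypermultiplets suppress the
tensor modes and the combination $\zeta-y$ that they couple to. They do not
couple to $\zeta+y$, which is left to the single vector multiplet. The
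fluctuating dilaton thus does the job of the tuning $\xi\simeq1/8$.

\subsection{Comparison with the D2-brane toy model}

For D2-branes $k=7$. In the 10 dimensional Einstein frame the tension factor is
$e^{y}$ with $y=-\delta\phi/4$, and the gauge kinetic term has
$s_F=-\zeta+5y$. Equation (\ref{couplings}) gives $s_\Phi=s_F/7$.

If we set $y=0$, as appropriate to the decoupled theory, we find
$r_T=32(1+7/49)/16=16/7$. This is the value $-16\dot H/H^2$ for the
near-horizon cosmology $a\propto t^7$, a further check of (\ref{couplings}).

In the asymptotically flat region, however, $\zeta$ and $y$ are independent
modes. The form $s_F^2+7s_\Phi^2$ has the null direction $\zeta=5y$, so the
one-loop variance of $\zeta$ is infinite. Leaving the decoupling limit in the
toy model therefore does not preserve the spectrum (\ref{MSformula}). In our
model the operator $\pd^2Q^2$ removes this degeneracy.

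\subsection{All orders in the coupling at large $h$}

Take $h\to\infty$ at fixed $m$. A hypermultiplet loop with $j$ vector multiplet
legs is of order $h^{1-j/2}$, so only the self-energy has to be resummed
\cite{JT,AP,KS}. A complex scalar and a Dirac fermion of unit charge each
contribute $p/16$ to it. An adjoint hypermultiplet then contributes $Np/4$, and
$1/p^2$ is replaced by
\be
G(p)=\frac1{p^2+mp}=\int_0^\infty\frac{\varrho(\mu)\,d\mu}{p^2+\mu^2},\qquad
\varrho(\mu)=\frac2\pi\frac{m}{\mu^2+m^2}.
\label{G}
\ee
By supersymmetry, the same factor $p^2G$ dresses the gauge field, the $\Phi^a$,
the four gauginos and the three auxiliary fields. Note that the expansion
parameter is $m/q$, which is larger than $g_{YM}^2N/q$ by a factor of order
$h$.

The correlators for $\gamma$ and $\zeta_-$ are dominated by the free
hypermultiplet loop, of order $h$. The mixing of $\zeta_-$ with $\zeta_+$ is at
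most of order $h^0$, so it changes $\Delta_+^2$ only at relative order $1/h$.
It remains to treat $\zeta_+$, for which
\be
s_F=-2\sqrt2\,\zeta_+,\qquad s_\Phi=s_F/3,\qquad s_Q=0 .
\ee
A constant $\zeta_+$ only rescales $1/g_{YM}^2$, so it couples to the vector
multiplet Lagrangian ${\cal L}_V$. The possible derivative terms, $\pd^2\Phi^2$
and $\pd^2Q^2$, are fixed by (\ref{couplings}). The coupling is thus
$s_F{\cal O}_V$, with
\be
{\cal O}_V={\cal L}_V-\tfrac16\pd^2\Phi^2 .
\ee

At leading order, $\langle{\cal O}_V{\cal O}_V\rangle$ is one loop of dressed
propagators,
\be
\langle{\cal O}_V{\cal O}_V\rangle=\frac{N^2}{2}\int\frac{d^3p_1}{(2\pi)^3}\,
K\,G(p_1)G(p_2),\qquad \vec p_1+\vec p_2=\vec{\bar q}.
\ee
With $\omega=\vec p_1\cdot\vec p_2$, the contributions to $K$ are
\be
\begin{array}{ll}
\text{scalars:}&3(\omega-\bar q^2/3)^2,\\[2pt]
\text{gauge field:}&\Tr\left[(p_1^2-p_1p_1^T)(p_2^2-p_2p_2^T)\right]
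=p_1^2p_2^2+\omega^2,\\[2pt]
\text{auxiliary fields:}&3p_1^2p_2^2,\\[2pt]
\text{gauginos:}&4\Tr[v\!\!\!/\,p\!\!\!/_1\,v\!\!\!/\,p\!\!\!/_2]
=2\omega(p_1^2+p_2^2)-4p_1^2p_2^2,
\end{array}
\ee
where $v=(p_1-p_2)/2$. Using $p_1^2+p_2^2=\bar q^2-2\omega$, they add up to
\be
K=\bar q^4/3 .
\ee

Now insert the spectral representation (\ref{G}). The bubble with masses
$\mu_1,\mu_2$ equals $\arctan[\bar q/(\mu_1+\mu_2)]/4\pi\bar q$, whose
imaginary part at $\bar q=-iq$ is $\theta(q-\mu_1-\mu_2)/8q$. Including the
factor $s_F^2=8\zeta_+^2$, we get $\im\Pi_+=N^2q^3{\cal F}(q/m)/6$, where
\be
{\cal F}(x)=\frac{4}{\pi^2}\int_0^x\frac{\arctan(x-x')}{1+x'^2}\,dx'
\ee
is the weight of the region $\mu_1+\mu_2<mx$ in the probability measure
$\varrho(\mu_1)\varrho(\mu_2)d\mu_1d\mu_2$. Up to relative corrections of order
$1/h$ at fixed $q/m$,
\be
\boxed{\;\Delta_S^2(q)=\frac{3}{4\pi^2N^2{\cal F}(q/m)},\qquad
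r_T(q)=\frac{256}{3h}{\cal F}(q/m).\;}
\label{allorders}
\ee

The function ${\cal F}$ is strictly increasing, so the spectrum is red at every
scale. For $x\ll1$ we have ${\cal F}\simeq2x^2/\pi^2$. For $x\gg1$ we have
${\cal F}\simeq1-4/\pi x$, which agrees with (\ref{oneloop}) and gives
\be
1-n_s\simeq\frac{4m}{\pi q},\qquad \frac{dn_s}{d\ln q}\simeq1-n_s .
\label{tilt}
\ee
The second relation is the one anticipated in \cite{MS}. The logarithmic form
fitted in \cite{Afshordi,Cheslog} arises when $g_{YM}^2N/q$ is held fixed under
the continuation. Here $m=R/2\alpha'$ is a parameter of a real background and
is not continued, so those fits do not carry over.

\section{Reheat temperature, entropy and the CMBR data}

\subsection{The reheat temperature and the entropy}

Let $\delta=m\sqrt{\alpha'}$ be the ratio of the gauge theory scale to the
string scale. Equations (\ref{rhoa4}) and (\ref{dictionary}) give the constant
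of the RD era,
\be
\frac{\rho a^4}{m^4}=\frac{3N^2(h-1)}{16\pi^2\delta^6},\qquad
\frac HM=\frac{4\pi\delta}{N\sqrt{h-1}}\frac{\alpha'}{r^2}.
\label{RDconstant}
\ee
As in \cite{Nastase}, we define the reheat temperature by the energy density.
Setting $\rho=\pi^2g_*T_{RH}^4/30$ at a time $r_1\gtrsim\ell$, we get
\be
T_{RH}=M\left[\frac{1440\,\delta^2}{g_*N^2(h-1)}\right]^{1/4}
\frac{\sqrt{\alpha'}}{r_1}.
\label{TRH}
\ee
A thermal bath with this energy has, in the comoving volume $m^{-3}$, the
entropy
\be
S=\frac{2\pi^2}{45}g_*^{1/4}\left[\frac{45N^2(h-1)}{8\pi^4}\right]^{3/4}
\delta^{-9/2}.
\label{entropy}
\ee
It does not depend on $r_1$. A large entropy is a direct consequence of a long
RG flow, $\delta\ll1$.

Suppose that the energy is later converted into particles, in any way that
keeps $p=\rho/3$. Then $\rho a^4$ is conserved in each superhorizon region, and
so is $\zeta$ \cite{LMS}, whatever the surface on which the conversion occurs.
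The tensor equation is unchanged as well. The spectra and the entropy are
therefore independent of the time and the details of such a conversion.

\subsection{Matching against experimental data}

The amplitude $\Delta_S^2\simeq2.1\times10^{-9}$ \cite{Planck} and the bound
$r_T<0.036$ \cite{BK}, inserted in (\ref{oneloop}), give
\be
N\simeq6\times10^3,\qquad h\gtrsim2.4\times10^3,\qquad N_s\gtrsim10^4 .
\ee
These are close to the values $N\simeq3000$ and $N_s\simeq9000$ estimated in
\cite{Nastase} with a tuned $\xi$. The tilt $1-n_s\simeq0.035$ at
$q=0.05\,{\rm Mpc}^{-1}$ gives $m\sim10^{-3}\,{\rm Mpc}^{-1}$.

Take $N=6000$, $h=2500$, $m=10^{-3}\,{\rm Mpc}^{-1}=6.4\times10^{-33}$ eV, and
the MSSM value $g_*=228.75$. If the conversion keeps $p=\rho/3$, entropy
conservation up to today gives
\be
(\rho a^4)^{1/4}=\left(\frac{\pi^2g_*}{30}\right)^{1/4}
\left(\frac{3.91}{g_*}\right)^{1/3}T_0\simeq1.8\times10^{-4}\ {\rm eV}.
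\ee
Equation (\ref{RDconstant}) then fixes $\delta$, and
\be
\delta\simeq4\times10^{-18},\qquad
T_{RH}\simeq1.4\times10^7\ {\rm GeV}\times\frac{\sqrt{\alpha'}}{r_1}.
\ee
Since $r_1>\sqrt{\alpha'}$, the prefactor is an upper bound. It scales only as
$m^{1/3}(N^2h)^{-1/6}$, and lies far below the parametric estimate
$T_{RH}\sim M/N$ of \cite{Nastase}.

These numbers are illustrative, for three reasons.
\begin{itemize}
\item Equation (\ref{tilt}) predicts a running of about $0.035$, while Planck
finds $-0.0045\pm0.0067$ \cite{Planck}. This gauge theory accommodates the
amplitude, the tensor bound and the sign of the tilt, but it does not fit the
shape of the spectrum.
\item The energy in the RD era is carried by $\chi$, and the sphere keeps
growing. Also $g_s$ is tiny, and the energy density is larger than the string
scale. Thermalization needs a later stage in which the dilaton grows and the
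moduli are stabilized. That stage must also dispose of the dilaton
perturbation, which is of the same order as $\zeta$.
\item The truncation is a real assumption. By (\ref{master}), any further light
field that does not couple to an operator of dimension 3 would acquire large
fluctuations, as in section 4.3.
\end{itemize}

\section{Conclusions}

We have given a calculable version of the exit from the non-geometric phase
proposed in \cite{Nastase}. RD expansion follows from asymptotic flatness when
the branes have three noncompact transverse directions. D4-branes on a curve in
K3 realize this, together with a supersymmetric gauge theory containing as many
adjoint fields as one likes. The background is exact, its fluctuations
decouple, and the gauge theory fixes their amplitudes in the RD era. We found
$r_T=256/(3h+7)$, the scalar spectrum at all couplings for large $h$, and the
reheat temperature and entropy in terms of $N$, $h$, $g_{YM}$ and $\alpha'$. We
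also found that the same exit fails for D2-branes alone, because their scalar
response is degenerate.

Two problems remain before this can describe our Universe. One is to stabilize
the moduli and transfer their energy to a Standard Model sector. Questions
about the cosmological constant and supersymmetry breaking belong to that
stage, since in our solution the potential simply tends to zero. The other is
to find a gauge theory with less running. Equations (\ref{master}) and
(\ref{rhoa4}) hold for any theory on a defect of codimension three, so they can
be used directly in that search.

\end{document}
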